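\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem*{condH}{Condition (H)}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\mathsf{b}}

\begin{document}
\title{Coexistence, Exclusion, and the Critical Case of Stochastic Competitive Lotka-Volterra Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
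\maketitle

\begin{abstract}
We determine the long-time behavior of a stochastic competitive Lotka-Volterra model for all values of its invasion rates $\lambda_1,\lambda_2$, zero included. The species coexist if and only if $\lambda_1\wedge\lambda_2>0$, and competitive exclusion occurs if and only if $\lambda_1\wedge\lambda_2<0$. In the remaining case the process is null recurrent, and the rescaled logarithms of the densities are described by a reflected or skew Brownian motion. The results hold for a class of planar Kolmogorov systems, and they extend to the invasion of a persistent community of any size. Two examples show that, without our hypotheses, species can coexist at a zero invasion rate.
\end{abstract}

\section{Introduction}\label{sec:int}
Two species that live on a common resource slow each other's growth, and the first question about them is whether both can last. The classical model is the Lotka-Volterra system
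\begin{equation}\label{ode}
\dot x=x(a_1-b_1x-c_1y),\qquad \dot y=y(a_2-b_2y-c_2x)
\end{equation}
with positive coefficients. Its behavior is governed by the invasion rates $\lambda_1=a_2-c_2a_1/b_1$ and $\lambda_2=a_1-c_1a_2/b_2$; see \cite{HS}. Two positive rates give coexistence, and a negative rate leads to exclusion. The borderline is also understood. If $\lambda_1=0<\lambda_2$, then $y(t)\to0$. If $\lambda_1=\lambda_2=0$, then solutions settle on a segment of equilibria.

Nguyen and Yin \cite{NY} perturbed the coefficients of \eqref{ode} by white noise, which gives
\begin{equation}\label{lv}
\begin{cases}
dX=X(a_1-b_1X-c_1Y)dt+(\gamma_1X+\alpha_1X^2)dB_1+\beta_1XYdB_2,\\
dY=Y(a_2-b_2Y-c_2X)dt+(\gamma_2Y+\alpha_2Y^2)dB_3+\beta_2XYdB_2.
\end{cases}
\end{equation}
They defined stochastic versions of $\lambda_1$ and $\lambda_2$. For $\gamma_i=0$, $\alpha_i\ne0$ and independent Brownian motions, they classified the dynamics when $\lambda_1\lambda_2\neq0$. They left the critical case $\lambda_1\lambda_2=0$ open.

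The theory of invasion rates has since grown considerably. Building on \cite{SBA}, Hening and Nguyen \cite{HN} and Bena\"im \cite{Be} gave persistence criteria for Kolmogorov systems of any dimension. Generic three-species systems were classified in \cite{HNS}, and the extinction criteria were refined in \cite{FS,NN}. Bena\"im, Hahn and Tough \cite{BHT} recently identified the limit laws of planar Kolmogorov systems. These criteria rest on strict inequalities for the rates.

Less is known when a rate vanishes. Nguyen and Strickler \cite{NS} showed for several models that the process then approaches the extinction set in time average. Ramirez Osorio \cite{RO} found a necessary and sufficient condition for coexistence, and the limit of the occupation measures, for Lotka-Volterra systems with constant per-capita noise and Volterra-Lyapunov stable interactions. That work allows zero rates. It uses that the logarithmic growth rates are affine in the densities, which fails for \eqref{lv}. Statements about time averages also leave open whether a critical species is lost for good or keeps returning.

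This paper settles the critical case of \cite{NY}. The process is positive recurrent, null recurrent or transient according as $\lambda_1\wedge\lambda_2$ is positive, zero or negative. In the null recurrent case we find the growth of the infinite invariant measure, a functional limit theorem and the limit law. The outcome differs from that of \eqref{ode}. If $\lambda_1=0<\lambda_2$, then $\ln Y(t)$ is typically of order $-\sqrt t$, yet $Y$ recovers infinitely often. If $\lambda_1=\lambda_2=0$, the species take turns at dominating, and their shares of time obey a generalized arcsine law. We allow correlated noise and nonlinear interactions. We also treat a critical invader of a community with any number of residents.

Two ideas in the proofs come from elsewhere. Correcting a logarithmic distance by solutions of Poisson equations is a device of Baxendale and Stroock \cite{BS}, with which Baxendale \cite{Ba} obtained a similar trichotomy for a fixed point of a stochastic differential equation. The skew Brownian limit, with its parameter read from the invariant measure at infinity, is modeled on a theorem of Hairer and Manson \cite{HM} for periodic media with an interface. In those works the averaged variable lives on a compact space. Here it is unbounded, the coefficients grow, and the per-capita noise may vanish at the origin.

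Section \ref{sec:mai} contains the main results and examples. Section \ref{sec:lya} constructs the Lyapunov functions. Section \ref{sec:coe} treats coexistence and exclusion, and Section \ref{sec:cri} the critical case. Section \ref{sec:sev} deals with several resident species, and Section \ref{sec:dis} lists what remains open.

\section{Main Results}\label{sec:mai}
Let $W$ be a standard Brownian motion in $\R^d$, and write $z=(x,y)$, $Z=(X,Y)$ and $\R^{2,\circ}_+=(0,\infty)^2$. We consider the Kolmogorov system
\begin{equation}\label{kol}
dX=Xf_1(Z)dt+Xs_1(Z)\cdot dW,\qquad dY=Yf_2(Z)dt+Ys_2(Z)\cdot dW,
\end{equation}
where $f_i:\R^2_+\to\R$ and $s_i:\R^2_+\to\R^d$ are of class $C^1$. The initial value is an arbitrary point of $\R^{2,\circ}_+$. Put $N=x+y$ and
$$g_i=f_i-\frac{|s_i|^2}2\quad(i=1,2),\qquad s_0=\frac{xs_1+ys_2}{N},\qquad g_0=\frac{xf_1+yf_2}{N}-\frac{|s_0|^2}2 .$$
Thus $g_1,g_2,g_0$ are the drifts of $\ln X$, $\ln Y$ and $\ln(X+Y)$. The letters $C$ and $c$ denote positive constants that may change from one occurrence to the next.

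\begin{asp}\label{A1}
\begin{itemize}
\item[{\rm(a)}] For some $q>0$, with $\Theta=1+N^q$, we have $g_0\le-c\,\Theta$ for large $N$, and
$$|f_i|+|s_i|^2+N|\nabla f_i|+N^2|\nabla s_i|^2\le C\Theta,\qquad i=1,2.$$
\item[{\rm(b)}] $r_i:=g_i(0,0)>0$ for $i=1,2$.
\item[{\rm(c)}] The vectors $s_1(z),s_2(z)$ are linearly independent for $z\in\R^{2,\circ}_+$. Moreover, $s_1(x,0)\ne0$ and $s_2(0,y)\neq0$ for $x,y>0$.
\end{itemize}
\end{asp}

On the positive $x$-axis, \eqref{kol} has a unique invariant probability measure $\pi_1$, with density
$$\pi_1(x)=\frac{\rm const}{x^2|s_1(x,0)|^2}\exp\int_1^x\frac{2f_1(t,0)}{t|s_1(t,0)|^2}dt.$$
We define
\begin{equation}\label{lam}
\lambda_1=\int_0^\infty g_2(x,0)\pi_1(x)dx,\qquad
\sigma_1^2=\int_0^\infty\big|v_1(x)s_1(x,0)-s_2(x,0)\big|^2\pi_1(x)dx,
\end{equation}
where $\sigma_1\geq0$ and
$$v_1(x)=\frac{2}{x|s_1(x,0)|^2\pi_1(x)}\int_0^x\big(g_2(t,0)-\lambda_1\big)\pi_1(t)dt.$$
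The integrals converge by Lemma \ref{poi}. Exchanging the species gives $\pi_2$, $\lambda_2$ and $\sigma_2$. The indices follow \cite{NY}: while $Y$ is rare, $\lambda_1$ is the mean growth of $\ln Y$ per unit time, and $\sigma_1^2$ is the corresponding variance.

\begin{asp}\label{A2}
If $\lambda_i=0$, then $\sigma_i>0$.
\end{asp}

This holds as soon as $s_1$ and $s_2$ are linearly independent at one point of each positive half-axis. For \eqref{lv} it is automatic.

\begin{prop}\label{ver}
In \eqref{lv}, let $B_1,B_2,B_3$ be standard Brownian motions with a nonsingular covariance matrix, and let $r_i=a_i-\gamma_i^2/2>0$. Suppose that either
\begin{equation}\label{cases}
\alpha_i\ne0,\ \alpha_i\gamma_i\ge0\quad(i=1,2),\qquad\text{or}\qquad \alpha_i=\beta_i=0,\ \gamma_i\ne0\quad(i=1,2).
\end{equation}
Then Assumptions \ref{A1} and \ref{A2} hold. In particular, they hold for the model of \cite{NY}.
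\end{prop}

\begin{proof}
Write $B_k=e_k\cdot W$ with linearly independent unit vectors $e_k$. Then
$$s_1=(\gamma_1+\alpha_1x)e_1+\beta_1ye_2,\qquad s_2=(\gamma_2+\alpha_2y)e_3+\beta_2xe_2,$$
and (b), (c) are clear. In the first case of \eqref{cases}, $|s_0|^2\ge c(x^4+y^4)/N^2\geq cN^2$, so (a) holds with $q=2$. In the second case it holds with $q=1$. If $\sigma_1=0$, comparing coefficients of the $e_k$ gives $v_1\equiv0$ and $\gamma_2=\beta_2=0$. Then $a_2-c_2x=g_2(x,0)\equiv\lambda_1$, which is impossible. Likewise $\sigma_2>0$.
\end{proof}

\begin{deff}[\cite{NY}]
The species \emph{coexist} if for each $\eps>0$ there is $M>1$ with $\liminf_{t\to\infty}\PP\{Z(t)\in[M^{-1},M]^2\}\ge1-\eps$. \emph{Competitive exclusion} occurs if, almost surely, $X(t)\to0$ or $Y(t)\to0$.
\end{deff}

Assumptions \ref{A1} and \ref{A2} are in force in the next three theorems. Put $\Omega_1=\{X(t)/Y(t)\to\infty\}$ and $\Omega_2=\{Y(t)/X(t)\to\infty\}$.

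\begin{thm}\label{T1}
\begin{itemize}
\item[{\rm(i)}] If $\lambda_1\wedge\lambda_2>0$, then $Z$ is positive recurrent in $\R^{2,\circ}_+$ and its law converges in total variation. The species coexist.
\item[{\rm(ii)}] If $\lambda_1\wedge\lambda_2=0$, then $Z$ is null recurrent in $\R^{2,\circ}_+$ and $X(t)\wedge Y(t)\to0$ in probability. The species do not coexist, and almost surely neither density tends to $0$.
\item[{\rm(iii)}] If $\lambda_1\wedge\lambda_2<0$, then $Z$ is transient and exclusion occurs. We have $\PP(\Omega_1)+\PP(\Omega_2)=1$, and $\PP(\Omega_i)>0$ if and only if $\lambda_i<0$. Almost surely, $\ln Y(t)/t\to\lambda_1$ on $\Omega_1$ and $\ln X(t)/t\to\lambda_2$ on $\Omega_2$.
\end{itemize}
\end{thm}

For $\lambda_1\lambda_2\ne0$ this is essentially known \cite{NY,HN}. The new content concerns the five sign patterns with a zero rate. For example, if $\lambda_1=0$ and $\lambda_2<0$, then $X$ dies out almost surely, at the rate $\lambda_2$.

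For $p\in[0,1]$, the skew Brownian motion with parameter $p$ is the unique solution of
\begin{equation}\label{skew}
D(t)=B(t)+(2p-1)L(t),
\end{equation}
where $B$ is a standard Brownian motion started at $0$ and $L$ is the symmetric local time of $D$ at $0$; see \cite{HSh}. The process $|D|$ is a reflected Brownian motion, and $\PP\{D(t)>0\}=p$ for $t>0$. We write $D^\pm$ for the positive and negative parts, and $m(\psi)=\int\psi\,dm$.

\begin{thm}\label{T2}
Suppose that $\lambda_1\wedge\lambda_2=0$, and let $m$ be the invariant measure of $Z$ in $\R^{2,\circ}_+$, which is unique up to a factor. The limits
$$\rho_1=\lim_{R\to\infty}\frac{m\{0\le\ln(x/y)\le R\}}R,\qquad \rho_2=\lim_{R\to\infty}\frac{m\{0\le\ln(y/x)\le R\}}R$$
exist and are finite, and $\rho_i>0$ if and only if $\lambda_i=0$. Put
\begin{equation}\label{kp}
\kappa=\frac{\rho_1\sigma_1+\rho_2\sigma_2}2,\qquad p=\frac{\rho_1\sigma_1}{\rho_1\sigma_1+\rho_2\sigma_2}.
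\end{equation}
Then for every locally bounded $\psi\in L^1(m)$, as $T\to\infty$,
$$\frac1{\sqrt T}\left(\ln X(Tt),\,\ln Y(Tt),\,\int_0^{Tt}\psi(Z(\tau))d\tau\right)\Longrightarrow\left(-\sigma_2D^-(t),\,-\sigma_1D^+(t),\,\frac{m(\psi)}{\kappa}L(t)\right)$$
in $C([0,\infty),\R^3)$, with $D$ and $L$ as in \eqref{skew}.
\end{thm}

If $\lambda_1=0<\lambda_2$, then $p=1$. In that case $\ln Y(t)/\sqrt t$ converges in law to $-\sigma_1|B(1)|$, with $\sigma_1$ given explicitly by \eqref{lam}. In all critical cases, the time spent in a compact set with nonempty interior up to time $t$ is of order $\sqrt t$.

\begin{thm}\label{T3}
If $\lambda_1\wedge\lambda_2\le0$, the law of $Z(t)$ converges weakly on $\R^2_+$ to
$$p\,(\pi_1\times\delta_0)+(1-p)\,(\delta_0\times\pi_2).$$
Here $p=\PP(\Omega_1)$ if $\lambda_1\wedge\lambda_2<0$. Otherwise $p$ is given by \eqref{kp} and does not depend on the initial value. If $\lambda_1=\lambda_2=0$, then $0<p<1$, and $t^{-1}\int_0^t\1_{\{X(\tau)>Y(\tau)\}}d\tau$ converges in law to the distribution with density
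\begin{equation}\label{arc}
\frac{p(1-p)}{\pi\sqrt{v(1-v)}\,\big(p^2(1-v)+(1-p)^2v\big)},\qquad 0<v<1.
\end{equation}
\end{thm}

For independent noises, the condition $r_i>0$ can be made part of the criterion.

\begin{cor}\label{C1}
Consider \eqref{lv} with independent Brownian motions, under \eqref{cases}. The species coexist if and only if $r_1,r_2>0$ and $\lambda_1,\lambda_2>0$.
\end{cor}

The Brownian motions in the next two examples are independent.

\begin{example}
In \eqref{lv} take $a_1=a_2$, $b_1=b_2=c_1=c_2$, $\gamma_i=0$ and $\alpha_i=\beta_i=\alpha\ne0$. Then $g_1=g_2$, so $\lambda_1=\lambda_2=0$, $v_1\equiv1$ and $\sigma_i^2=2\alpha^2\int x^2\pi_1(x)dx$. By symmetry $p=1/2$, and \eqref{arc} is L\'evy's arcsine law.
\end{example}

The last two examples show that a zero rate does not rule out coexistence in general. Both use Khasminskii's criterion, recalled in Section \ref{sec:coe}. We write $\LL$ for the generator.

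\begin{example}\label{ex2}
In \eqref{lv} take $a_i=b_i=c_1=1$, $c_2=2$, $\alpha_1=3$, $\beta_2=1$ and $\alpha_2=\beta_1=\gamma_i=0$. The diffusion is nondegenerate in $\R^{2,\circ}_+$, but deterministic on the $y$-axis. Hence $\pi_2=\delta_1$ and $\lambda_2=0$. The function
$$F=\frac{2y}{9x}-\ln\frac yx+y-\ln y$$
has compact sublevel sets in $\R^{2,\circ}_+$, and
$$\LL F=-(1-y)^2-\tfrac29y+3x-\tfrac72x^2.$$
This polynomial is negative on both axes and tends to $-\infty$ at infinity. So $\LL F\le-c$ outside a compact subset of $\R^{2,\circ}_+$, and the species coexist although $\lambda_2=0$.
\end{example}

\begin{example}\label{ex3}
Let $\bar x=x/(1+x)$ and $\bar y=y/(1+y)$. In \eqref{kol} take constant unit vectors $s_1,s_2$ with $s_1\cdot s_2=-1/2$, and
$$f_1=\tfrac12-x+14\bar y,\qquad f_2=\tfrac12-y+14\bar x.$$
Parts (a) and (c) of Assumption \ref{A1} hold. The only invariant probability measure on the boundary is the point mass at the origin, where both invasion rates $r_1,r_2$ vanish. Nevertheless the species coexist.

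To see this we use a quadratic form, as is done for driftless random walks in a quadrant \cite{FMM}. Put $w_1=\ln(1+1/x)$, $w_2=\ln(1+1/y)$ and $Q=w_1^2+w_2^2+6w_1w_2$. Then
$$\LL Q=2w_1(\LL w_1+3\LL w_2)+2w_2(\LL w_2+3\LL w_1)+(1-\bar x)^2+(1-\bar y)^2-3(1-\bar x)(1-\bar y).$$
We have $\LL w_1\le\frac32\bar x-14\bar y(1-\bar x)$, and symmetrically for $w_2$. Thus $\LL w_2+3\LL w_1$ is at most $-\bar x$ for $y\le1$, and at most $6$ everywhere. The symmetric bounds hold for $\LL w_1+3\LL w_2$. It follows that $\LL Q$ is bounded above, has upper limit at most $-1$ at the origin, and tends to $-\infty$ at every other boundary point. Also $\LL(x+y)$ is bounded above, vanishes at the origin, and tends to $-\infty$ at infinity. Hence $\LL(Q+x+y)\le-1/2$ outside a compact subset of $\R^{2,\circ}_+$.
\end{example}

\section{Lyapunov Functions}\label{sec:lya}
We first isolate the properties used in the proofs, so that they can serve again in Section \ref{sec:sev}. Let $Z$ be a diffusion in $(0,\infty)^n$ with locally Lipschitz coefficients, a positive definite diffusion matrix, and generator $\LL$. Put
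$$\Gamma(F,G)=\LL(FG)-F\LL G-G\LL F,\qquad \Gamma(F)=\Gamma(F,F).$$
We abbreviate $\int_0^t\psi(Z(\tau))d\tau$ to $\int_0^t\psi$. For $F\in C^2$, the process
$$M^F(t)=F(Z(t))-F(Z(0))-\int_0^t\LL F$$
is a local martingale, and $\langle M^F,M^G\rangle_t=\int_0^t\Gamma(F,G)$.

\begin{condH}
There are $C^2$ functions $J\ge1$ and $u$, and a continuous function $\Theta\ge1$, with the properties below. We write $u_1=u$ and $u_2=-u$. The symbol $\err$ stands for any \emph{error term}, that is, any function bounded in absolute value by $Ce^{-|u|}\Theta J^C$ for some $C$.
\begin{itemize}
\item[(H1)] The function $J+|u|$ has compact sublevel sets, and
$$|\LL u|+\Gamma(u)+\Gamma(J)\le C\Theta,\qquad \LL J\le-c\,\Theta+C\1_{\{J\le C\}}.$$
\item[(H2)] For $i=1,2$ there are constants $\lambda_i\in\R$, $\sigma_i\ge0$ and $C^2$ functions $h_i,k_i$ with $|h_i|\le CJ$, $|k_i|\le CJ^C$ and $\Gamma(h_i)+\Gamma(k_i)\le C\Theta J^C$, such that $U_i=u_i+h_i$ satisfies
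$$\LL U_i=-\lambda_i+\err,\qquad \LL k_i+\Gamma(U_i)=\sigma_i^2+\err\qquad\text{on }\{u_i\ge0\}.$$
\item[(H3)] If $\lambda_i\le0$, then $u_i$ is unbounded above on some set $\{J\le C\}$. If $\lambda_i=0$, then $\sigma_i>0$.
\end{itemize}
\end{condH}

By (H1), $\LL(J+\eta\sqrt{1+u^2})\le C$ for small $\eta>0$, so $Z$ does not explode.

\subsection{The planar system}
For \eqref{kol} we take
\begin{equation}\label{coord}
\xi=\ln N,\qquad J=\sqrt{1+\xi^2},\qquad u=\ln(x/y),\qquad\Theta=1+N^q.
\end{equation}
Convexity of $|\cdot|^2$ gives $g_0\ge(xg_1+yg_2)/N$. With Assumption \ref{A1}(a),(b), this yields a number $\xi_0>0$ such that
\begin{equation}\label{sign}
\operatorname{sgn}(\xi)\,g_0\le-c\,\Theta\qquad\text{for }|\xi|\ge\xi_0.
\end{equation}
On the $x$-axis, the generator in the variable $\xi$ is $\LL_1=\frac12\sa\,\partial_\xi^2+\sd\,\partial_\xi$, where $\sa=|s_1(e^\xi,0)|^2$ and $\sd=g_1(e^\xi,0)$. Primes denote derivatives in $\xi$.

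\begin{lem}\label{poi}
We have $\pi_1(\Theta)<\infty$. If $\psi\in C^1(\R)$ satisfies $|\psi|+|\psi'|\le C\Theta$ and $\pi_1(\psi)=0$, then $\LL_1H=\psi$ has a solution with $H'$ and $H''$ bounded.
\end{lem}

\begin{proof}
By Assumption \ref{A1}, $\sa+|\sd|+|\sd'|\le C\Theta$ and $|\sa'|\le C\sqrt{\sa\Theta}$, and \eqref{sign} holds for $\sd$. Put $S=\exp\int_0^\xi2\sd/\sa$ and $\varrho=2S/\sa$. Then $S\to0$ as $|\xi|\to\infty$, and $S'=\sd\varrho$. Hence
$$\int_\xi^\infty\Theta\varrho\le CS(\xi)\quad(\xi\ge\xi_0),\qquad\int_{-\infty}^\xi\Theta\varrho\le CS(\xi)\quad(\xi\le-\xi_0).$$
In the variable $\xi$, the measure $\pi_1$ is a multiple of $\varrho\,d\xi$, so $\pi_1(\Theta)<\infty$. The function
$$v=S^{-1}\int_{-\infty}^\xi\psi\varrho=-S^{-1}\int_\xi^\infty\psi\varrho$$
is bounded and solves $\frac12\sa v'+\sd v=\psi$. We take $H'=v$.

It remains to bound $v'$. Consider a point with $|\xi|\ge\xi_0$ and $|v'|>M$, where $M$ is large. Since $\sa|v'|\le C\Theta$, at this point $|\sa'|\le C\Theta/\sqrt M\le|\sd|$. In the differentiated equation
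$$\tfrac12\sa v''=-(\sd+\tfrac12\sa')v'+(\psi'-\sd'v),$$
the first term on the right has modulus at least $cM\Theta$, and the second is $O(\Theta)$. So $v''$ has the sign of $\xi v'$. Therefore $|v'|$ increases as we move away from the origin, and it stays above $M$ on a half-line. This contradicts the boundedness of $v$.
\end{proof}

\begin{prop}\label{plane}
Under Assumptions \ref{A1} and \ref{A2}, the functions \eqref{coord} satisfy Condition {\rm(H)}, with $\lambda_i$ and $\sigma_i$ as in \eqref{lam}.
\end{prop}

\begin{proof}
(H1) follows from Assumption \ref{A1}(a) and \eqref{sign}, and (H3) is clear. By symmetry it suffices to check (H2) for $i=1$.

Use Lemma \ref{poi} to solve $\LL_1H=g_2(e^\xi,0)-\lambda_1$. Then $H'=v_1(e^\xi)$. The function $\Sigma=|H's_1-s_2|^2$, evaluated at $(e^\xi,0)$, satisfies $\Sigma+|\Sigma'|\le C\Theta$. So we can also solve $\LL_1k_1=\sigma_1^2-\Sigma$. Put $h_1=H-\xi$, and regard $h_1$ and $k_1$ as functions on the quadrant through $\xi=\ln N$. They obey the bounds in (H2), and
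\begin{gather*}
\LL U_1=g_1-g_2+g_0h_1'+\tfrac12|s_0|^2h_1'',\\
\LL k_1+\Gamma(U_1)=g_0k_1'+\tfrac12|s_0|^2k_1''+|s_1-s_2+h_1's_0|^2.
\end{gather*}
At the point $(N,0)$ we have $g_0=g_1$ and $s_0=s_1$, so the right-hand sides equal $-\lambda_1$ and $\sigma_1^2$. Now let $u\geq0$, and move from $(N,0)$ to $z$ along the segment on which $N$ is constant. Since $y/N\le e^{-u}$, Assumption \ref{A1}(a) shows that $g_0,g_1,g_2$ change by $O(e^{-u}\Theta)$, and that $s_0,s_1,s_2$ change by $O(e^{-u}\sqrt\Theta)$. This proves (H2).
\end{proof}

\subsection{Consequences of Condition (H)}
From here through Proposition \ref{fclt}, we assume only Condition (H). Put $V=e^{\theta J}$, with $\theta>0$ so small that, by (H1),
\begin{equation}\label{V}
\LL V\le C_0-c_0\Theta V,\qquad\LL V^2\le C-c\,\Theta V^2.
\end{equation}
Every power of $J$ is $O(V)$.

\begin{lem}\label{path}
We have $\sup_t\E V(Z(t))<\infty$, and $\sup_{\tau\le t}J(Z(\tau))=O(\ln t)$ almost surely. If $\Gamma(F)\le C\Theta V^2$, then $M^F$ is a martingale, $\E M^F(t)^2\le C(1+t)$, and $M^F(t)=o(t)$ almost surely.
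\end{lem}

\begin{proof}
By \eqref{V}, $\E V(Z(t))\le C$ and $\E\int_0^t\Theta V^2\le C(1+t)$, with constants depending on $Z(0)$. Moreover, $V(Z(\tau))+C_0(t-\tau)$ is a positive supermartingale on $[0,t]$. The maximal inequalities give, for $t\ge1$,
$$\PP\Big\{\sup_{\tau\le t}V(Z(\tau))\ge t^2\Big\}\le\frac Ct,\qquad\PP\Big\{\sup_{\tau\le t}|M^F(\tau)|\ge t^{3/4}\Big\}\le\frac C{\sqrt t}.$$
Apply the Borel-Cantelli lemma along $t=2^j$.
\end{proof}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$\chi_i=\chi(u_i),\qquad\Psi_i=\chi_iU_i.$$
The terms involving derivatives of $\chi$ are supported in $\{|u|\le1\}$, so (H2) gives
\begin{equation}\label{Psi}
\LL\Psi_i=-\lambda_i\chi_i+\err,\qquad \LL(\chi_ik_i)+\Gamma(\Psi_i)=\sigma_i^2\chi_i+\err,\qquad|\Psi_i-u_i^+|\le CJ.
\end{equation}
Lemma \ref{path} applies to both $\Psi_i$ and $\chi_ik_i$. For $0<\eps\le1/2$, put
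$$\Pi_i=e^{-\eps u_i}\Big(1-\eps h_i+\frac{\eps^2}2(h_i^2+k_i)\Big).$$
For any $\phi\in C^2$ we have
$$e^{\eps u_i}\LL(e^{-\eps u_i}\phi)=\LL\phi-\eps\phi\LL u_i-\eps\Gamma(u_i,\phi)+\tfrac12\eps^2\phi\Gamma(u_i).$$
Collecting powers of $\eps$, we find on $\{u_i\ge0\}$, uniformly in $\eps$,
\begin{equation}\label{exp}
e^{\eps u_i}\LL\Pi_i=-\eps(1-\eps h_i)\LL U_i+\frac{\eps^2}2\big(\LL k_i+\Gamma(U_i)\big)+O(\eps^3\Theta V).
\end{equation}

The next function absorbs all error terms, whatever the signs of $\lambda_1$ and $\lambda_2$.

\begin{prop}\label{Phi}
Let $\eps>0$ be sufficiently small, and put $w=(2\cosh\eps u)^{-1}$. There is $\Phi\in C^2$ with the following properties, in which the constants may depend on $\eps$.
\begin{itemize}
\item[{\rm(i)}] For every error term $\err$ there is a compact set $K$ such that $\LL\Phi+|\err|\le-c\,w\Theta V+C\1_K$.
\item[{\rm(ii)}] We have $-C\le\Phi\le CwV$. For each $\eta>0$, $\Psi_i+\eta\Phi\ge\frac12u_i+J-C_\eta$ on $\{u_i\ge0\}$. In particular, $\Psi_i+\eta\Phi$ is bounded below everywhere.
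\item[{\rm(iii)}] If $\lambda_i<0$, then $\Phi\ge\frac12wV$ on $\{u_i\ge0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $d_i=\eps\lambda_i$ if $\lambda_i\ne0$, and $d_i=\eps^2\sigma_i^2/2$ if $\lambda_i=0$. Define
$$\Phi=wV-C_0\sum_{i=1}^2\frac{\chi_i\Pi_i}{d_i}.$$
As a function of $u$, $w$ satisfies $w\le e^{-\eps|u|}\le2w$, $|w'|\le\eps w$ and $|w''|\le\eps^2w$. By \eqref{V}, \eqref{exp} and (H2),
\begin{align*}
\LL(wV)&\le C_0w-c_0w\Theta V+O(\eps w\Theta V),\\
\LL(\chi_i\Pi_i)/d_i&=\chi_ie^{-\eps u_i}+O(\eps w\Theta V)+\err.
\end{align*}
The constants in the $O$-terms do not depend on $\eps$, while the error term may. Since $w-\sum_i\chi_ie^{-\eps u_i}\le\1_{\{|u|\le1\}}$, for small $\eps$ we get $\LL\Phi\le-\frac12c_0w\Theta V+\err$. Every error term is $o(w\Theta V)$ as $J+|u|\to\infty$. This proves (i).

Next, $|\Phi-wV|\le CwJ^C$, so $\frac12wV-C\le\Phi\le CwV$. The inequality $t\ge\ln t$ gives
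$$\frac\eta2wV\ge\frac1{2\eps}\ln(\eps\eta wV)\ge\frac{\theta}{2\eps}J-\frac{|u|}2-C_\eta.$$
Together with the last bound in \eqref{Psi}, this proves (ii) once $\theta/(2\eps)$ is large.

Finally, $1-t+t^2/2>0$ implies $\Pi_i\ge\frac12\eps^2k_ie^{-\eps u_i}$. If $\lambda_i<0$, it follows that $\Phi\ge wV-O(\eps wV)$ on $\{u_i\ge0\}$, which gives (iii).
\end{proof}

\section{Coexistence and Competitive Exclusion}\label{sec:coe}
We use the following classical facts on nondegenerate diffusions \cite{Kh1,Kh2,Bh}. The process hits every nonempty open set with positive probability, and it is either transient or recurrent. If it is transient, then $\E\int_0^\infty\1_K<\infty$ for every compact set $K$.

If it is recurrent, it visits every nonempty open set at arbitrarily large times, almost surely. It then has an invariant measure $m$, unique up to a factor, which is finite on compact sets and positive on nonempty open sets. Fix a closed ball $K_0$ in the state space, and put $\ell(t)=m(K_0)^{-1}\int_0^t\1_{K_0}$. Then $\ell(t)\to\infty$, and
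\begin{equation}\label{ratio}
\frac1{\ell(t)}\int_0^t\psi\longrightarrow m(\psi)\quad\text{a.s.}
\end{equation}
for every locally bounded $\psi$ that is integrable or nonnegative. If $m$ is finite, the process is positive recurrent, and its law converges in total variation to $m/m(1)$. Otherwise it is null recurrent, and $\ell(t)=o(t)$ almost surely.

Khasminskii's criterion concerns a function $F\in C^2$ with compact sublevel sets. If $\LL F\le0$ outside a compact set, the process is recurrent. If $\LL F\le-c$ there, it is positive recurrent.

We also recall that a continuous local martingale $M$ is a time-changed Brownian motion. In particular, $\liminf_{t\to\infty}M(t)<\infty$ almost surely.

\begin{lem}\label{flux}
Suppose that $Z$ is recurrent, and let $F\in C^2$.
\begin{itemize}
\item[{\rm(i)}] Suppose that $F$ is bounded below and $\LL F\le\psi_1-\psi_2$, where $\psi_1\in L^1(m)$ and $\psi_2\ge0$ are locally bounded. Then $m(\psi_2)\le m(\psi_1)$.
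\item[{\rm(ii)}] If $\LL F$ and $\Gamma(F)$ belong to $L^1(m)$, then $m(\LL F)=0$ and $F(Z(t))=o(\ell(t))$ almost surely.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\int_0^t\psi_2\le\int_0^t\psi_1+C+M^F(t)$. Divide by $\ell(t)$, and use \eqref{ratio} along a sequence of times at which $M^F$ is bounded above.

(ii) By \eqref{ratio}, $\langle M^F\rangle_t=O(\ell(t))$, so $M^F(t)=o(\ell(t))$. Hence $F(Z(t))/\ell(t)\to m(\LL F)$. The limit is $0$, because $Z$ returns to $K_0$ at arbitrarily large times.
\end{proof}

\begin{prop}\label{rec}
If $\lambda_1,\lambda_2\ge0$, then $Z$ is recurrent and $m(e^{-\eps|u|}\Theta V)<\infty$ for all $\eps>0$. Moreover, $m(\chi_i)<\infty$ whenever $\lambda_i>0$. If both rates are positive, then $m$ is finite.
\end{prop}

\begin{proof}
By \eqref{Psi} and Proposition \ref{Phi}, the function $F=\Psi_1+\Psi_2+\Phi$ satisfies $F\ge\frac12|u|+J-C$ and
$$\LL F\le-\lambda_1\chi_1-\lambda_2\chi_2-c\,w\Theta V+C\1_K.$$
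So $Z$ is recurrent. The integrability statements follow from Lemma \ref{flux}(i), since $\eps$ may be arbitrarily small. For the last claim, note that $1-\chi_1-\chi_2$ is an error term.
\end{proof}

\begin{prop}\label{tra}
If $\lambda_1\wedge\lambda_2<0$, then $Z$ is transient, and almost surely one of the events $\Omega_i=\{u_i(Z(t))\to\infty\}$ occurs. We have $\PP(\Omega_i)>0$ if and only if $\lambda_i<0$, and $u_i(Z(t))/t\to-\lambda_i$ almost surely on $\Omega_i$.
\end{prop}

\begin{proof}
Let $\lambda_i<0$, and choose $R>0$ so large that $\LL\Phi\le0$ on $\{u_i\ge R\}$. On this set $\Phi>0$, and on $\{u_i=R\}$ we have $\Phi\ge c_R:=(4\cosh\eps R)^{-1}$. By (H3) and the bound $\Phi\le CwV$, the open set $\{u_i>R,\ \Phi<c_R/2\}$ is nonempty. From any of its points, the supermartingale inequality shows that $Z$ reaches $\{u_i=R\}$ with probability at most $1/2$. Hence $Z$ is transient. Moreover, from every initial value, with positive probability $u_i(Z(t))>R$ for all large $t$.

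Transience, the lower bound on $\Phi$ and Proposition \ref{Phi}(i) give $\E\int_0^\infty w\Theta V<\infty$. In particular, $\int_0^\infty|\err|<\infty$ almost surely for every error term. Both $\LL\tanh u$ and $\Gamma(\tanh u)$ are error terms, so $\tanh u(Z(t))$ converges. The limit is $\pm1$, because $\int_0^\infty w<\infty$. Thus $\PP(\Omega_1\cup\Omega_2)=1$, and $\PP(\Omega_i)>0$ when $\lambda_i<0$.

If $\lambda_j\ge0$, then $F=\Psi_j+\Phi$ satisfies $\LL F\le C\1_K$ for some compact set $K$. Hence
$$\liminf_{t\to\infty}F(Z(t))\le F(Z(0))+C\int_0^\infty\1_K+\liminf_{t\to\infty}M^F(t)<\infty.$$
By Proposition \ref{Phi}(ii), $\PP(\Omega_j)=0$. Finally, on $\Omega_i$, \eqref{Psi} and Lemma \ref{path} give $\Psi_i(Z(t))=-\lambda_it+o(t)$ and $\Psi_i(Z(t))=u_i(Z(t))+O(\ln t)$.
\end{proof}

\section{The Critical Case}\label{sec:cri}
Until the end of Proposition \ref{fclt}, we suppose that $\lambda_1\wedge\lambda_2=0$. Put $I=\{i:\lambda_i=0\}$. By Proposition \ref{rec}, $Z$ is recurrent, and $(1+|u|)\err\in L^1(m)$ for every error term. In particular,
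$$\kappa_i=m(\LL\Psi_i),\qquad i\in I,$$
is well defined. The key point is that it does not vanish.

\begin{lem}\label{pos}
For $i\in I$ we have $\kappa_i>0$.
\end{lem}

\begin{proof}
By Proposition \ref{Phi}(i), $\LL(\Psi_i-\Phi)>0$ outside a compact set $K$. Choose $R>0$ larger than $\max_K(\Psi_i-\Phi)$. Let $\zeta$ be a convex $C^2$ function with $\zeta=0$ on $(-\infty,R]$ and $0<\zeta'\le1$ on $(R,\infty)$. Put $F_0=\zeta(\Psi_i-\Phi)$. Then $\LL F_0\ge0$ everywhere. The inequality is strict on the open set $\{\Psi_i-\Phi>R\}$, which is nonempty by (H3). Hence $m(\LL F_0)>0$.

For $\eta>0$, put $F=\Psi_i+\eta\Phi-F_0$. Since $F_0\le(\Psi_i-\Phi)^+$, we have
$$F\ge(\Psi_i+\eta\Phi)\wedge\big((1+\eta)\Phi\big),$$
so $F$ is bounded below. Also $\LL F\le\LL\Psi_i+\eta C\1_K-\LL F_0$, with $C$ independent of $\eta$. Lemma \ref{flux}(i) gives $m(\LL F_0)\le\kappa_i+\eta Cm(K)$. Let $\eta\to0$.
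\end{proof}

\begin{prop}\label{dens}
The limit $\rho_i=\lim_{R\to\infty}m\{0\le u_i\le R\}/R$ exists. It equals $2\kappa_i/\sigma_i^2>0$ for $i\in I$, and $0$ for $i\notin I$. In particular, $Z$ is null recurrent.
\end{prop}

\begin{proof}
For $i\notin I$, use Proposition \ref{rec}. In the rest of the proof, all constants, including those in the error terms, are independent of $\eps$. For either $i$ and small $\eps\ge0$, put $A_i(\eps)=m(\chi_ie^{-\eps u_i})$. By \eqref{V} and (H1),
$$\LL(\chi_ie^{-\eps u_i}V)\le\chi_ie^{-\eps u_i}\big(C_0-\tfrac12c_0\Theta V\big)+C\Theta V\1_{\{|u|\le1\}}.$$
So Lemma \ref{flux}(i) gives
\begin{equation}\label{unif}
m(\chi_ie^{-\eps u_i}\Theta V)\le C\big(1+A_i(\eps)\big).
\end{equation}

Now let $i\in I$ and $\eps>0$, so that $A_i(\eps)<\infty$. On $\{0\le u_i\le1\}$ we have $\Pi_i=1-\eps U_i+\eps^2Q$, where $|Q|\le CJ^C$ and $\Gamma(Q)\le C\Theta J^C$. Hence
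$$\Pi_i\LL\chi_i+\Gamma(\chi_i,\Pi_i)=\LL\chi_i-\eps\big(U_i\LL\chi_i+\Gamma(\chi_i,U_i)\big)+\eps^2\err.$$
On $\{u_i\ge0\}$, the function $\LL U_i$ is an error term and $|e^{-\eps u_i}-1|\le\eps u_i$. Thus \eqref{exp} yields
$$\chi_i\LL\Pi_i=-\eps\chi_i\LL U_i+\tfrac12\eps^2\sigma_i^2\chi_ie^{-\eps u_i}+\eps^2(1+|u|)\err+O(\eps^3\chi_ie^{-\eps u_i}\Theta V).$$
Adding the two identities, we obtain
$$\LL(\chi_i\Pi_i)=\LL\chi_i-\eps\LL\Psi_i+\tfrac12\eps^2\sigma_i^2\chi_ie^{-\eps u_i}+\eps^2(1+|u|)\err+O(\eps^3\chi_ie^{-\eps u_i}\Theta V).$$
By Proposition \ref{rec}, Lemma \ref{flux}(ii) applies to both $\chi_i$ and $\chi_i\Pi_i$. Integrating against $m$ and using \eqref{unif}, we get
$$0=-\eps\kappa_i+\tfrac12\eps^2\sigma_i^2A_i(\eps)+O(\eps^2)+O(\eps^3A_i(\eps)).$$
Therefore $\eps A_i(\eps)\to2\kappa_i/\sigma_i^2$ as $\eps\to0$. Karamata's Tauberian theorem \cite[Section XIII.5]{Fe} completes the proof.
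\end{proof}

\begin{prop}\label{fclt}
Define $\kappa$ and $p$ by \eqref{kp}, and let $\psi\in L^1(m)$ be locally bounded. As $T\to\infty$,
$$\frac1{\sqrt T}\left(u(Z(Tt)),\,\int_0^{Tt}\psi\right)\Longrightarrow\left(\sigma_1D^+(t)-\sigma_2D^-(t),\,\frac{m(\psi)}\kappa L(t)\right)$$
in $C([0,\infty),\R^2)$, with $D$ and $L$ as in \eqref{skew}.
\end{prop}

\begin{proof}
Put $p_1=p$ and $p_2=1-p$. Then $\kappa_i/\sigma_i=p_i\kappa$ for $i\in I$, and $p_j=0$ for $j\notin I$. For $i\in I$, define
$$R_i^T(t)=\frac{\Psi_i(Z(Tt))}{\sigma_i\sqrt T},\qquad M_i^T(t)=\frac{M^{\Psi_i}(Tt)}{\sigma_i\sqrt T},\qquad L^T(t)=\frac{\kappa\,\ell(Tt)}{\sqrt T}.$$
For $j\notin I$, put $R_j^T=M_j^T=0$.

\emph{Step 1: the martingales.} Null recurrence implies that $\int_0^t\psi_0=o(t)$ almost surely for each locally bounded $\psi_0\in L^1(m)$. The second identity in \eqref{Psi} and Lemma \ref{path} therefore give
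$$\langle M^{\Psi_i}\rangle_t=\sigma_i^2\int_0^t\chi_i+o(t)\quad\text{a.s.}$$
Moreover, $1-\sum_{i\in I}\chi_i\in L^1(m)$ and $\Gamma(\Psi_1,\Psi_2)=0$. Hence $\langle M_1^T\pm M_2^T\rangle_t\to t$. Each of $M_1^T\pm M_2^T$ thus converges in law to a standard Brownian motion, and the pair $(M_1^T,M_2^T)$ is tight.

\emph{Step 2: the additive functionals.} Fix $t_0>0$. Call a process \emph{negligible} if its supremum norm on $[0,t_0]$ is $o(1)(1+L^T(t_0))$ almost surely as $T\to\infty$. Write $\approx$ for equality up to a negligible process. By \eqref{ratio}, \eqref{Psi} and Lemma \ref{path}, for $i\in I$,
\begin{equation}\label{app}
\frac{u_i^+(Z(Tt))}{\sigma_i\sqrt T}\approx R_i^T(t)\approx M_i^T(t)+p_iL^T(t),\qquad\frac1{\sqrt T}\int_0^{Tt}\psi\approx\frac{m(\psi)}\kappa L^T(t).
\end{equation}
For $j\notin I$, \eqref{unif} with $\eps=0$ shows that $m(\chi_j\Theta V)<\infty$. So Lemma \ref{flux}(ii) applies to $\Psi_j$, and $u_j^+(Z(Tt))/\sqrt T\approx0$.

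Put $M^T=M_1^T+M_2^T$. By \eqref{app}, $M^T+L^T$ is nonnegative up to a negligible process. Since $L^T$ is nondecreasing, $L^T(t)\ge\max_{\tau\le t}(-M^T(\tau))$ up to a negligible process. For the reverse bound, let $\tau\le t$ be the last time with $Z(T\tau)\in K_0$. If there is no such time, then $L^T(t)=0$. Otherwise $L^T(t)=L^T(\tau)$, and $u(Z(T\tau))$ is bounded by a constant, so $L^T(t)\approx-M^T(\tau)$. We conclude that
$$L^T(t)\approx\max_{\tau\le t}\big(-M^T(\tau)\big).$$
It follows that $L^T(t_0)$ is tight, and that negligible processes tend to $0$ uniformly in probability.

\emph{Step 3: the limit.} Along a subsequence, $(M_1^T,M_2^T,L^T,R_1^T,R_2^T)$ converges in law to a process $(M_1,M_2,L,R_1,R_2)$ with
$$L(t)=\max_{\tau\le t}(-M_1-M_2)(\tau),\qquad R_i=M_i+p_iL\ge0,\qquad R_1R_2=0.$$
By Lemma \ref{path}, the martingales $M_i^T(t)$ are bounded in $L^2$ for each $t$. Hence $(M_1,M_2)$ is a martingale in its own filtration, and $M_1\pm M_2$ are Brownian motions in that filtration. Put $D=R_1-R_2$. Then $R_1=D^+$, $R_2=D^-$, and
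$$|D|=(M_1+M_2)+L,\qquad D=(M_1-M_2)+(2p-1)L.$$
The first identity and the formula for $L$ show that $L$ increases only on $\{D=0\}$. Let $L^0$ be the symmetric local time of $D$ at $0$. Tanaka's formula, with $\operatorname{sgn}0=0$, gives
$$|D|=\int\operatorname{sgn}(D)\,d(M_1-M_2)+L^0.$$
Uniqueness of the semimartingale decomposition yields $L=L^0$. So $(D,L)$ solves \eqref{skew}, which determines its law. Together with \eqref{app}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Condition (H) holds by Proposition \ref{plane}. We have
$$|\ln Y+u^+(Z)|+|\ln X+u^-(Z)|\le CJ(Z),$$
and the right-hand side is $O(\ln t)$ on $[0,t]$ by Lemma \ref{path}. Theorem \ref{T2} therefore follows from Propositions \ref{dens} and \ref{fclt}. Parts (i) and (iii) of Theorem \ref{T1} follow from Propositions \ref{rec} and \ref{tra}. In part (ii), null recurrence is Proposition \ref{dens}, and recurrence prevents either density from tending to $0$. Finally, $X(t)\wedge Y(t)\to0$ in probability by Theorem \ref{T2}, because $D(1)\ne0$ almost surely.
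\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Propositions \ref{tra} and \ref{fclt}, for each $R>0$,
\begin{equation}\label{sides}
\PP\{u(Z(t))>R\}\to p,\qquad\PP\{u(Z(t))<-R\}\to1-p.
\end{equation}
We now argue in the spirit of \cite{BHT}. Let $\varphi$ be bounded and continuous on $\R^2_+$, let $\delta>0$, and regard $\pi_1,\pi_2$ as measures on the axes. By Lemma \ref{path}, there is $H$ with $\sup_t\PP\{|\xi(Z(t))|>H\}\le\delta$.

The laws of a positive recurrent one-dimensional diffusion converge uniformly on compact sets of initial values. So there is $\tau$ such that $|\E_z\varphi(Z(\tau))-\pi_i(\varphi)|\le\delta$ for all $z$ on the $i$th axis with $|\xi|\le H$. The coefficients are locally Lipschitz and there is no explosion, so $z\mapsto\E_z\varphi(Z(\tau))$ is continuous on $\R^2_+\setminus\{0\}$. The same bound, with $2\delta$, thus holds on $\{|\xi|\le H,\ u_i>R\}$ for large $R$. The Markov property at time $t-\tau$ and \eqref{sides} give
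$$\limsup_{t\to\infty}\big|\E\varphi(Z(t))-p\,\pi_1(\varphi)-(1-p)\pi_2(\varphi)\big|\le C\delta,$$
with $C$ depending only on $\sup|\varphi|$. This proves the weak convergence.

Since $D$ spends no time at $0$, Proposition \ref{fclt} and the continuous mapping theorem show that $t^{-1}\int_0^t\1_{\{u>0\}}$ converges in law to $\int_0^1\1_{\{D(\tau)>0\}}d\tau$. For $0<p<1$, this variable has Lamperti's density \eqref{arc}; see \cite{BPY}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $r_1,r_2>0$, use Proposition \ref{ver} and Theorem \ref{T1}. Suppose instead that $r_1\le0$, say. Independence and \eqref{cases} give $|s_1|^2\ge\gamma_1^2$, so $g_1\le-b_1x$. From $\LL N\le C-cN^2$ we get $\E\int_0^t|s_1|^2\le C(1+t)$. As in Lemma \ref{path}, the martingale part of $\ln X(t)$ is then $o(t)$. Thus $A(t)=\int_0^tX(\tau)d\tau$ satisfies $A'(t)e^{b_1A(t)}\le e^{o(t)}$. Integration gives $A(t)=o(t)$ almost surely, which rules out coexistence.
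\end{proof}

\section{A Model with Several Resident Species}\label{sec:sev}
Let $n\ge2$, and consider
\begin{equation}\label{many}
dX_j=X_jf_j(X)dt+X_js_j(X)\cdot dW,\qquad j=1,\dots,n.
\end{equation}
The first $n-1$ species are the residents, and the last is the invader. Put $N=x_1+\dots+x_n$, $g_j=f_j-|s_j|^2/2$ and $\mathcal B=\{x\in\R^n_+:x_1\cdots x_{n-1}=0\}$.

\begin{asp}\label{A3}
\begin{itemize}
\item[{\rm(a)}] The functions $f_j,s_j$ are $C^1$ on $\R^n_+$, with gradients of at most polynomial growth. The matrix $(s_i\cdot s_j)$ is bounded and uniformly positive definite.
\item[{\rm(b)}] For some $q>0$, with $\Theta=1+N^q+\sum_j|f_j|$, we have $\sum_jx_jf_j\le-cN\Theta$ for large $N$.
\item[{\rm(c)}] There are $\omega_1,\dots,\omega_{n-1}>0$ such that $\sum_{j<n}\omega_j\nu(g_j)>0$ for every invariant probability measure $\nu$ on $\mathcal B$ with $\nu(\Theta)<\infty$.
\end{itemize}
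\end{asp}

Part (c) is the usual persistence criterion \cite{SBA,HN,Be}, imposed on the residents only. No sign is prescribed for the interactions, so the invader may be a predator.

\begin{thm}\label{T4}
Under Assumption \ref{A3}, the residents alone have a unique invariant probability measure $\pi$ on $(0,\infty)^{n-1}$. Put $\lambda=\int g_n(x',0)\pi(dx')$, and let $X(0)\in(0,\infty)^n$.
\begin{itemize}
\item[{\rm(i)}] If $\lambda>0$, then $X$ is positive recurrent in $(0,\infty)^n$.
\item[{\rm(ii)}] If $\lambda=0$, then $X$ is null recurrent in $(0,\infty)^n$. There is $\sigma>0$ such that $T^{-1/2}\ln X_n(Tt)\Rightarrow-\sigma|B(t)|$ in $C([0,\infty),\R)$ as $T\to\infty$.
\item[{\rm(iii)}] If $\lambda<0$, then $\ln X_n(t)/t\to\lambda$ almost surely.
\end{itemize}
\end{thm}

Parts (i) and (iii) belong to the known theory \cite{HN,Be,FS}. The new part is (ii).

\begin{proof}
We verify Condition (H) with $u=\ln(1+1/x_n)$. The set $\{u_2\ge0\}$ is empty, so we may take $\lambda_2=1$, $\sigma_2=0$ and $h_2=k_2=0$.

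\emph{Step 1: the function $J$.} We use a minimax form of the average Lyapunov function method \cite{SBA,Be}. Put
$$F=-\sum_{j<n}\omega_j\ln x_j+A\ln(1+N).$$
The function $\LL F$ extends continuously to $\R^n_+$, and $|\LL F|\le C\Theta$. Fix $A$ so large that $\LL F\le-\Theta$ for large $N$. We claim that there is $\varphi\in C_c^\infty(\R^n)$ with
\begin{equation}\label{claim}
\LL F+\LL\varphi\le-c\,\Theta\quad\text{on }\mathcal B.
\end{equation}

Let $b_\varphi=(\LL F+\LL\varphi)/\Theta$ on $\mathcal B$, and put $b_\varphi(\infty)=-1$. This function is bounded and upper semicontinuous on the one-point compactification of $\mathcal B$. With $\mu$ ranging over the probability measures on that compact space, Sion's minimax theorem gives
$$\inf_\varphi\max_\mu\mu(b_\varphi)=\max_\mu\inf_\varphi\mu(b_\varphi).$$
The inner infimum on the right is $-\infty$ unless the finite measure $\nu=\Theta^{-1}\mu|_{\mathcal B}$ satisfies $\nu(\LL\varphi)=0$ for all $\varphi$. In that case $\nu$ is invariant, by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. Since $\nu(\Theta)\le1$, truncation of $\ln(1+N)$ and dominated convergence give $\nu(\LL\ln(1+N))=0$. Hence, by (c),
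$$\mu(b_\varphi)=-\sum_{j<n}\omega_j\nu(g_j)-\mu(\{\infty\})<0.$$
The maximum over $\mu$ is attained, so it is negative. This proves \eqref{claim}.

By (b), $\LL(1+N)^{q/2}\le C$. For a small $\eta>0$ and a large $C_1$, put
$$J=C_1+F+\varphi+\eta(1+N)^{q/2}.$$
Then $J\ge1$, and $J$ is comparable to $1+\sum_{j<n}|\ln x_j|+N^{q/2}$. Moreover, $\Gamma(J)\le C\Theta$, and $\LL J\le-c\,\Theta$ outside a compact subset of $\R^n_+\setminus\mathcal B$. Since
$$\LL u=-\frac{g_n}{1+x_n}+\frac{x_n|s_n|^2}{2(1+x_n)^2},$$
(H1) holds. Note that every polynomial in $N$ is $O(J^C)$.

\emph{Step 2: the functions $h_1$ and $k_1$.} Let $\LL_0$ and $J_0$ be the restrictions of $\LL$ and $J$ to the face $\{x_n=0\}\setminus\mathcal B$. For each $a\ge0$ there is a compact subset $K$ of this face with
$$\LL_0J_0^{a+1}\le-c\,\Theta J_0^a+C\1_K.$$
So the residents are positive recurrent, and $\pi(\Theta J_0^a)<\infty$. By the theorem of Glynn and Meyn \cite[Theorem 3.2]{GM}, this inequality implies that for $|\psi|\le C\Theta J_0^a$ the Poisson equation $\LL_0H=\psi-\pi(\psi)$ has a solution with $|H|\le CJ_0^{a+1}$. If $\psi$ is locally Lipschitz, the solution is classical, by elliptic regularity.

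Work in logarithmic coordinates, with derivatives $\partial_j$. There $\LL_0$ is uniformly elliptic, its coefficients and their gradients are $O(J_0^C)$, and $J_0$ varies by a bounded factor on unit balls. Suppose that $\psi$ and its gradient are also $O(J_0^C)$. Interior Schauder estimates on balls of radius $cJ_0^{-C}$ then show that the first and second derivatives of $H$ are $O(J_0^C)$.

Apply this with $a=0$ to solve $\LL_0h_1=g_n-\lambda$. On the face, put
$$\Sigma=\Big|\sum_{j<n}(\partial_jh_1)s_j-s_n\Big|^2,\qquad\sigma^2=\pi(\Sigma).$$
By (a), $\sigma>0$. Both $\Sigma$ and its gradient are $O(J_0^C)$, so we can also solve $\LL_0k_1=\sigma^2-\Sigma$. Regard $h_1$ and $k_1$ as functions on the orthant that do not depend on $x_n$. The coefficients at $x$ and at $(x',0)$ differ by $O(x_nJ^C)$, and $x_n=(1+x_n)e^{-u}$. This gives (H2) with $\lambda_1=\lambda$ and $\sigma_1=\sigma$. Condition (H3) is clear.

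\emph{Step 3: conclusion.} We have $|\ln x_n+u|=\ln(1+x_n)\le CJ$. The theorem now follows from Lemma \ref{path} and Propositions \ref{rec}, \ref{tra}, \ref{dens} and \ref{fclt}, with $p=1$ in the critical case.
\end{proof}

\section{Discussion}\label{sec:dis}
For the model of \cite{NY}, all nine sign patterns of $(\lambda_1,\lambda_2)$ are now classified. The condition for coexistence found there is necessary, and exclusion occurs exactly when one of the rates is negative. Between these regimes lies a third, in which no species is lost and yet there is no stationary coexistence.

One might hope that strictly positive invasion rates are necessary for coexistence in every model. The examples show that they are not. In Example \ref{ex2}, the rare species feels no fluctuations in the boundary limit, and higher-order terms drive its recovery. In Example \ref{ex3}, the noise is constant and nondegenerate, but two species are critical at the same boundary state. A general criterion for several simultaneously critical species must therefore involve more than the invasion rates, and we do not have one.

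We have not classified \eqref{lv} when the covariance matrix is singular or when \eqref{cases} fails. The latter includes the case $\alpha_i\gamma_i<0$, and the case in which some $\alpha_i$ vanishes while other quadratic noise terms remain. Finally, when $\lambda_1=\lambda_2=0$, formula \eqref{kp} expresses $p$ through the interior invariant measure. We know no general formula for it in terms of the coefficients.

\end{document}
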